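\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{{\rm d}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\Bb{\mathcal{B}_b^+(\R)}
\newenvironment{proof}{\par\noindent{\bf Proof:}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\allowdisplaybreaks

\title{\bf A short proof of the lower deviation asymptotics for super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_t$ be the supremum of the support of a supercritical super-Brownian motion with growth rate $\alpha$, and let $\cS$ be the event of survival. Ren, Song and Zhang found the exact asymptotics of $\P(M_t\le\sqrt{2\alpha}\delta t\,|\,\cS)$, and of the corresponding Laplace functionals, for every $\delta<1$. There are three regimes. We give a short proof of all three results under the original assumptions. It uses neither the skeleton decomposition nor any previous large deviation estimate. A single exponential bound, obtained directly from the log-Laplace equation, reduces each regime to the dominated convergence theorem.
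\end{abstract}

\section{Introduction}

\subsection{Super-Brownian motion}

Consider a supercritical branching mechanism
$$
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y\big)\,n(\d y),\qquad \lambda\ge0,
$$
with $\alpha>0$, $\beta\ge0$ and $\int_0^\infty(y\wedge y^2)\,n(\d y)<\infty$. The following two conditions are in force throughout.
\begin{itemize}
\item[]{\bf (H1)} $\int_1^\infty y(\log y)^{2+\gamma}\,n(\d y)<\infty$ for some $\gamma>0$.
\item[]{\bf (H2)} $\psi(\lambda)\ge-a\lambda+b\lambda^{1+\vartheta}$ for all $\lambda>0$, for some $a,b>0$ and $\vartheta\in(0,1]$.
\end{itemize}
The convex function $\psi$ then has exactly one positive zero $\lambda^*$. It is negative on $(0,\lambda^*)$ and increasing on $[\lambda^*,\infty)$. Put
$$
q:=\psi'(\lambda^*)>0,\qquad \rho:=\sqrt{1+q/\alpha}.
$$

Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ for the heat kernel, $P_t$ for the heat semigroup, and $\Bb$ for the bounded non-negative Borel functions on $\R$. For $\varphi\in\Bb$, let $V_\varphi$ be the unique non-negative solution, bounded on bounded time intervals, of
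\begin{equation}\label{mild}
V_\varphi(t)+\int_0^tP_{t-s}\psi(V_\varphi(s))\,\d s=P_t\varphi .
\end{equation}
The super-Brownian motion $X$ with branching mechanism $\psi$ is the right continuous Markov process, with values in the finite measures on $\R$, such that
$$
\E_\mu e^{-\langle\varphi,X_t\rangle}=e^{-\langle V_\varphi(t),\mu\rangle};
$$
see \cite{Li}. We drop the subscript when $\mu=\delta_0$. Let $\|X_t\|$ be the total mass, let $M_t$ be the supremum of the support of $X_t$ (with $\sup\emptyset=-\infty$), and let $\cS:=\{\|X_t\|>0\mbox{ for all }t\}$. Since (H2) gives $\int^\infty\d\lambda/\psi(\lambda)<\infty$, Grey's theorem \cite{Grey} shows that $\P(X_t=0)>0$ for $t>0$ and that $\P_\mu(\cS^c)=e^{-\lambda^*\|\mu\|}$.

For $f\in\Bb$, $t>0$ and $x\in\R$, define
\begin{gather*}
W_f(t,x):=e^{-\int_\R f(y-x)X_t(\d y)}\,{\bf 1}_{\{M_t\le x\}},\\
u_f(t,x):=-\log\E\big(W_f(t,x)\big),\qquad
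u_f^*(t,x):=-\log\E\big(W_f(t,x)\,|\,\cS^c\big).
\end{gather*}
These depend only on the restriction of $f$ to $(-\infty,0]$. Let $\cH$ be the set of $f\in\Bb$ with $\int_0^\infty ye^{\sqrt{2\alpha}y}f(-y)\,\d y<\infty$, and let
$$
m_t:=\sqrt{2\alpha}\,t-\frac{3}{2\sqrt{2\alpha}}\log(t\vee1),\qquad t\ge0.
$$
The typical behavior of $M_t$ is described by \cite[Theorem 1.3]{RSZ21}: under (H1) and (H2), for every $f\in\cH$ and $z\in\R$,
\begin{equation}\label{front}
\lim_{t\to\infty}u_f(t,m_t+z)=w_f(z):=-\log\E\exp\big\{-\tilde C(f)D_\infty e^{-\sqrt{2\alpha}z}\big\}.
\end{equation}
Here $\tilde C(f)\in(0,\infty)$ is a constant and $D_\infty$ is the limit of the derivative martingale. By \cite[Theorem 2.4]{KLMR}, $\{D_\infty>0\}=\cS$ almost surely, so that
\begin{equation}\label{left}
\lim_{z\to-\infty}w_f(z)=\lambda^*.
\end{equation}
The limits \eqref{front} and \eqref{left} are the only asymptotic results on $M_t$ that we use.

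\subsection{Main results}

Lower deviations of the maximum were first studied for branching Brownian motion. Derrida and Shi \cite{DS1} computed the rate function and found that it has a phase transition. In \cite{DS2} they predicted the prefactors from the integral equation given by the first branching time. Chen, He and Mallein \cite{CHM} proved these predictions, settled the critical case and described the conditioned process. Ren, Song and Zhang \cite{RSZ} carried the method of \cite{CHM} over to super-Brownian motion by means of the skeleton decomposition of \cite{BKS}. The aim of this paper is to give a simpler proof of their three main theorems.

To state them, put
\begin{align}
v_f&:=1-\frac{u_f-u_f^*}{\lambda^*},\qquad
G_f:=\frac1{\lambda^*}\big[\psi(u_f)-\psi(\lambda^*+u_f^*)\big]+qv_f,\label{defvG}\\
A(\lambda)&:=\frac{\psi(\lambda)}{\lambda^*}+q\Big(1-\frac{\lambda}{\lambda^*}\Big),\qquad
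a_\delta:=1-\frac{1-\delta}{\rho}.\nonumber
\end{align}
By strict convexity, $A(\lambda)>0$ for $\lambda\ne\lambda^*$. In \cite{RSZ}, $v_f$ is introduced as the mean of $W_f$ for the mass immigrating along one skeleton tree. This is the same function: $X$ is the sum of a copy conditioned on $\cS^c$ and an independent Poisson$(\lambda^*)$ number of such contributions, whence $e^{-u_f}=e^{-u_f^*}e^{-\lambda^*(1-v_f)}$. We work only with \eqref{defvG}.

\begin{theorem}\label{thm1}
Under (H1) and (H2), for $\delta\in(1-\rho,1)$ and $f\in\cH$,
\begin{align*}
&\lim_{t\to\infty}t^{-3(\rho-1)/2}e^{2\alpha(\rho-1)(1-\delta)t}\,
\E\big(W_f(t,\sqrt{2\alpha}\delta t)\,|\,\cS\big)\\
&\qquad=\frac{\lambda^*}{e^{\lambda^*}-1}\,\frac{a_\delta^{3(\rho-1)/2}}{\sqrt{2\alpha}\rho}
\int_\R e^{-\sqrt{2\alpha}(\rho-1)z}A(w_f(z))\,\d z.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm2}
Under (H1) and (H2), for $\delta=1-\rho$ and $f\in\cH$,
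\begin{align*}
&\lim_{t\to\infty}t^{-3(\rho-1)/4}e^{(q+\alpha(\rho-1)^2)t}\,
\E\big(W_f(t,\sqrt{2\alpha}\delta t)\,|\,\cS\big)\\
&\qquad=\frac{\lambda^*}{e^{\lambda^*}-1}\,\frac1{\sqrt{2\pi}}
\int_0^\infty r^{3(\rho-1)/2}e^{-\alpha\rho^2r^2}\,\d r
\int_\R e^{-\sqrt{2\alpha}(\rho-1)z}A(w_f(z))\,\d z.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm3}
Under (H1) and (H2), for $\delta<1-\rho$ and $f\in\Bb$,
\begin{align*}
&\lim_{t\to\infty}\sqrt t\,e^{(q+\alpha\delta^2)t}\,
\E\big(W_f(t,\sqrt{2\alpha}\delta t)\,|\,\cS\big)\\
&\qquad=\frac{\lambda^*}{e^{\lambda^*}-1}\left[\frac1{2\sqrt{\pi\alpha}|\delta|}
+\frac1{\sqrt{2\pi}}\int_0^\infty\!\!\int_\R e^{(q-\alpha\delta^2)s+\sqrt{2\alpha}\delta y}G_f(s,y)\,\d y\,\d s\right].
\end{align*}
\end{theorem}

All the integrals converge absolutely. Taking $f=0$ gives the asymptotics of $\P(M_t\le\sqrt{2\alpha}\delta t\,|\,\cS)$.

Like \cite{DS2,CHM,RSZ}, we start from the Duhamel formula for $\partial_tv_f=\frac12\partial_x^2v_f-qv_f+G_f$. The difficulty is to dominate the source term $G_f$. In \cite{CHM,RSZ} this is done with a large deviation bound taken from Derrida and Shi and a moderate deviation bound based on ideas of \cite{GH}. The Duhamel integral is then cut into many regions, which are estimated separately.

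We proceed differently in three respects. First, $\lambda^*v_f$ is the difference of two solutions of the same log-Laplace equation, so the Duhamel formula needs no skeleton. Second, the formula itself yields the bound we need (Lemma \ref{key}), because $G_f\le Cv_f^2$ is a small multiple of $v_f$ behind the front and can be absorbed there. This is the main point of the paper. It takes the place of both deviation bounds. Third, we apply an exponential change of measure before estimating anything. This extracts the exponential rate exactly and leaves an integrand with an integrable majorant. Such a change of measure is classical; Chen and Hou \cite{CH} recently used one to find the left tail of the traveling wave.

In the proofs we abbreviate
$$
c:=\sqrt{2\alpha},\qquad \kappa:=c(\rho-1),\qquad h(\theta):=\tfrac12\theta^2+c\theta-q,\qquad \chi:={\bf 1}_{[0,\infty)}.
$$
The function $h$ is increasing on $[0,\infty)$, and $h(\kappa)=0$. The letter $C$ stands for positive constants, independent of the time and space variables, that may differ from line to line.

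\section{Preliminaries}

Fix $f\in\Bb$, and write $W,u,v,G$ for $W_f,u_f,v_f,G_f$.

\subsection{An integral equation}

Put $\bar u:=\lambda^*+u_f^*$. By the Markov property,
$$
e^{-\bar u(t,x)}=\E\big(W(t,x);\cS^c\big)=\E\big(W(t,x)e^{-\lambda^*\|X_t\|}\big).
$$
Hence $\bar u=u_{f+\lambda^*}$, and \eqref{defvG} becomes
\begin{equation}\label{diff}
v=\frac{\bar u-u}{\lambda^*}\ge0,\qquad G=qv-K,\qquad\mbox{where }K:=\frac{\psi(\bar u)-\psi(u)}{\lambda^*}.
\end{equation}
Let $k(t):=-\log\P(X_t=0)-\lambda^*\in[0,\infty)$. Since $W=1$ on $\{X_t=0\}$,
\begin{equation}\label{order}
\max\{u(t,x),\lambda^*\}\le\bar u(t,x)\le\lambda^*+k(t).
\end{equation}
In particular $K\ge0$. The Markov property also gives $\lambda^*+k(r+t)=V_{\lambda^*+k(r)}(t)$. Thus $k'=-\psi(\lambda^*+k)\le-qk$, so $k$ is non-increasing and
\begin{equation}\label{kdecay}
k(t)\le Ce^{-qt},\qquad t\ge1.
\end{equation}
Now $\E(W;\cS)=e^{-u}-e^{-\bar u}=e^{-\bar u}(e^{\lambda^*v}-1)$, and $\bar u(t,\cdot)\to\lambda^*$ uniformly. Therefore
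\begin{equation}\label{reduce}
\frac{\E(W(t,c\delta t)\,|\,\cS)}{v(t,c\delta t)}\longrightarrow\frac{\lambda^*}{e^{\lambda^*}-1}
\qquad\mbox{provided that }v(t,c\delta t)\to0.
\end{equation}
So it is enough to find the asymptotics of $v(t,c\delta t)$.

The initial values of $u$ and $\bar u$ are infinite on $(-\infty,0)$, and we approximate them by
$$
\varphi_j(x):=f(-x)\chi(x)+j(1-\chi(x)),\qquad \bar\varphi_j:=\varphi_j+\lambda^*\chi,\qquad j\ge\lambda^*.
$$
Translation and reflection invariance give $V_\varphi(t,x)=-\log\E\,e^{-\int\varphi(x-y)X_t(\d y)}$. Consequently $V_{\varphi_j}\uparrow u$ and $V_{\bar\varphi_j}\uparrow\bar u$ as $j\to\infty$. The next lemma is the usual Keller--Osserman barrier argument; see \cite{Iscoe} for its use in the study of supports.

\begin{lemma}\label{barrier}
For every $x>0$, $\sup_{t>0}u(t,x)<\infty$.
\end{lemma}
\begin{proof}
Let $H(x):=L(1+x^{-2/\vartheta})$ for $x>0$ and $H(x):=\infty$ for $x\le0$. If $L\ge\max\{\lambda^*,\|f\|_\infty\}$ is large enough, then (H2) gives, for $x>0$,
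$$
\psi(H)\ge\tfrac b2H^{1+\vartheta}\ge\tfrac b2L^{1+\vartheta}x^{-2-2/\vartheta}\ge\tfrac12H''.
$$
For $j\ge L$ the function $H\wedge j$ is bounded and continuous, so $V_{H\wedge j}$ is a bounded classical solution of $\partial_tV=\frac12\partial_x^2V-\psi(V)$. On $\{x>0\}$, the difference $V_{H\wedge j}-H$ is bounded above, non-positive at $t=0$ and negative near $x=0$. Wherever it is positive it is a subsolution of the heat equation, because $\psi$ increases on $[\lambda^*,\infty)$. The maximum principle yields $V_{\varphi_j}\le V_{H\wedge j}\le H$. Let $j\to\infty$.
\end{proof}

\begin{proposition}\label{duhamel}
For all $t>0$ we have $0\le v(t)\le P_t\chi$ and
\begin{equation}\label{D}
v(t)=e^{-qt}P_t\chi+\int_0^te^{-q(t-s)}P_{t-s}G(s)\,\d s.
\end{equation}
Moreover, for every $\theta>0$,
\begin{equation}\label{small}
\int_0^1\!\!\int_\R e^{-\theta y}|G(s,y)|\,\d y\,\d s<\infty.
\end{equation}
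\end{proposition}
\begin{proof}
Define $v_j$ and $K_j$ as in \eqref{diff}, with $V_{\varphi_j},V_{\bar\varphi_j}$ in place of $u,\bar u$. Then $v_j(0)=\chi$. Also $K_j\ge0$, since $V_{\bar\varphi_j}\ge\max\{V_{\varphi_j},\lambda^*\}$. Subtracting the two equations \eqref{mild} gives
\begin{equation}\label{vj}
P_{t-r}v_j(r)=v_j(t)+\int_r^tP_{t-s}K_j(s)\,\d s,\qquad 0\le r\le t.
\end{equation}
Taking $r=0$ and $j\to\infty$, we get $v(t)\le P_t\chi$. For $r>0$, \eqref{order} and bounded convergence show that \eqref{vj} holds with $v,K$ in place of $v_j,K_j$.

As $r\to0$ we have $v(r,y)\to\chi(y)$ for $y\ne0$. For $y<0$ this follows from $v(r)\le P_r\chi$. For $y>0$ we use $e^{-\lambda^*v(r,y)}=\E(We^{-\lambda^*\|X_r\|})/\E(W)$, where $W=W(r,y)\le 1$, to get
$$
\big|e^{-\lambda^*v(r,y)}-e^{-\lambda^*}\big|\le e^{u(r,y)}\,\E\big|e^{-\lambda^*\|X_r\|}-e^{-\lambda^*}\big|.
$$
The right side tends to $0$ by Lemma \ref{barrier}. Hence $P_{t-r}v(r)\to P_t\chi$, and therefore
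\begin{equation}\label{loss}
P_{t-s}v(s)=P_t\chi-\int_0^sP_{t-r}K(r)\,\d r,\qquad 0<s\le t.
\end{equation}
Thus $s\mapsto e^{qs}P_{t-s}v(s)(x)$ is absolutely continuous on $[0,t]$, with derivative $e^{qs}P_{t-s}G(s)(x)$. Integrating gives \eqref{D}.

Finally, $|G|\le qv+K$ and \eqref{loss} imply $\int_0^1P_{1-s}|G(s)|\,\d s\le(q+1)P_1\chi$. Integrate this against $e^{-\theta x}\d x$. Since $\int e^{-\theta x}P_rg(x)\,\d x=e^{\theta^2r/2}\int e^{-\theta y}g(y)\,\d y$ for $g\ge0$, we obtain \eqref{small}.
\end{proof}

\subsection{Exponential estimates}

\begin{lemma}\label{quad}
For all $t>0$ and $x\in\R$,
$$
-\frac{q+\alpha}{\lambda^*}\,k(t)\,v(t,x)\le G(t,x)\le(q+\alpha)\,v(t,x)^2.
$$
\end{lemma}
\begin{proof}
By \eqref{diff}, $\lambda^*G=\int_u^{\bar u}(q-\psi'(\lambda))\,\d\lambda$. The function $\psi'$ is increasing and concave, with $\psi'(0)=-\alpha$ and $\psi'(\lambda^*)=q$. Hence $(q-\psi'(\lambda))/(\lambda^*-\lambda)$ lies between $0$ and $(q+\alpha)/\lambda^*$. The interval $[u,\bar u]$ has length $\lambda^*v$, and on it $-k(t)\le\lambda^*-\lambda\le\lambda^*v$ by \eqref{order}. Both inequalities follow.
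\end{proof}

We come to the key estimate. Its case $\sigma=0$ gives the moderate deviation bound for $v$ that is proved in the appendix of \cite{RSZ} by counting skeleton particles.

\begin{lemma}\label{key}
Let $\theta>0$, $\sigma\ge0$ and $\sigma>h(\theta)$. Then
$$
v(t,m_t+z)\le Ce^{\theta z+\sigma t},\qquad t>0,\ z\in\R.
$$
\end{lemma}
\begin{proof}
Put $\Phi(t,x):=e^{\theta(x-m_t)+\sigma t}$ and $\omega:=\sigma-h(\theta)>0$. Since $m_t-m_s\le c(t-s)$,
\begin{equation}\label{super}
e^{-q(t-s)}P_{t-s}\Phi(s)\le e^{-\omega(t-s)}\Phi(t),\qquad 0\le s\le t.
\end{equation}

There is an $R>0$ such that $(q+\alpha)v(t,x)\le\omega/2$ whenever $t>0$ and $x\le m_t-R$. Indeed, $u\ge u_0=-\log\P(M_t\le\cdot)$, and $u_0$ is non-increasing in $x$. So for such $x$, by \eqref{order} and \eqref{front},
$$
\lambda^*v(t,x)\le\lambda^*+k(t)-u_0(t,m_t-R)\ \xrightarrow[t\to\infty]{}\ \lambda^*-w_0(-R).
$$
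By \eqref{left}, a large $R$ therefore works for all $t$ beyond some $t_0$. For $t\le t_0$, use $v(t)\le P_t\chi$ and enlarge $R$.

For $x>m_t-R$ we have $v^2\le1\le e^{\theta R}\Phi$. Lemma \ref{quad} thus gives, everywhere,
$$
G\le\tfrac\omega2v+C_1\Phi,\qquad C_1:=(q+\alpha)e^{\theta R}.
$$
Fix $T>0$ and let $N$ be the supremum of $v/\Phi$ over $(0,T]\times\R$. It is finite, because $v(t,x)\le P_t\chi(x)\le e^{\theta x+\theta^2t/2}$. By \eqref{D}, \eqref{super} and $\chi\le\Phi(0)$,
$$
N\le1+\Big(\frac\omega2N+C_1\Big)\int_0^\infty e^{-\omega s}\,\d s=1+\frac N2+\frac{C_1}\omega.
$$
Hence $N\le2+2C_1/\omega$, whatever $T$ is.
\end{proof}

For $G$, the condition on $\sigma$ can be relaxed by $q$.

\begin{proposition}\label{Gbound}
Let $\theta>0$, $\sigma\ge0$ and $\sigma>h(\theta)-q$. Then there is an $\eta>0$ such that
$$
e^{-\theta z}|G(t,m_t+z)|\le Ce^{\sigma t-\eta|z|},\qquad t\ge1,\ z\in\R.
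$$
\end{proposition}
\begin{proof}
By Lemma \ref{quad} and \eqref{kdecay}, $|G|\le C(v^2+e^{-qt}v)$ for $t\ge1$. Note that $2h(\theta/2)=h(\theta)-q-\theta^2/4<\sigma$. So Lemma \ref{key} applies to the first term with the pair $(\theta/2,\sigma/2)$, and to the second with $(\theta,\sigma+q)$. This gives $|G(t,m_t+z)|\le Ce^{\theta z+\sigma t}$. For small $\eta$ the numbers $\theta\pm\eta$ also satisfy the hypotheses. Use $\theta-\eta$ when $z\ge0$ and $\theta+\eta$ when $z<0$.
\end{proof}

\section{Proofs of the main results}

For $\theta>0$ put
$$
\Gamma_\theta(s,y):=e^{(q-\theta^2/2)s-\theta y}G(s,y).
$$
Inserting $p_r(y)=e^{\theta y+\theta^2r/2}p_r(y+\theta r)$ into \eqref{D}, we get
\begin{equation}\label{tilt}
\begin{split}
e^{(q-\theta^2/2)t-\theta x}v(t,x)={}&\int_0^\infty e^{-\theta y}p_t(x+\theta t-y)\,\d y\\
&+\int_0^t\!\!\int_\R\Gamma_\theta(s,y)\,p_{t-s}\big(x+\theta(t-s)-y\big)\,\d y\,\d s.
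\end{split}
\end{equation}
By \eqref{small}, $\Gamma_\theta$ is integrable on $(0,1)\times\R$. For $s\ge1$, the definition of $m_s$ gives
\begin{equation}\label{moving}
\Gamma_\theta(s,m_s+z)=s^{3\theta/(2c)}e^{-h(\theta)s}\,e^{-\theta z}G(s,m_s+z).
\end{equation}
We shall take $x=c\delta t$ and $\theta=\max\{\kappa,-c\delta\}$.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}: $\delta\in[1-\rho,1)$}

Here $\theta=\kappa$ and $a_\delta\in[0,1)$, with $a_\delta=0$ exactly when $\delta=1-\rho$. Put $\nu:=3(\rho-1)/2$ and $g(s,z):=e^{-\kappa z}G(s,m_s+z)$. Proposition \ref{Gbound} with $\sigma=0$, together with \eqref{front} and $\bar u\to\lambda^*$, gives
\begin{equation}\label{g}
|g(s,z)|\le Ce^{-\eta|z|}\quad(s\ge1),\qquad
\lim_{s\to\infty}g(s,z)=e^{-\kappa z}A(w_f(z)).
\end{equation}
In \eqref{tilt}, the first term and the integral over $s<1$ stay bounded as $t\to\infty$. Since $q-\kappa^2/2=c\kappa$ and $h(\kappa)=0$, \eqref{moving} yields
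$$
e^{c\kappa(1-\delta)t}v(t,c\delta t)=O(1)+\int_1^t\!\!\int_\R s^\nu g(s,z)\,
p_{t-s}\Big(c\rho(a_\delta t-s)+\tfrac3{2c}\log s-z\Big)\,\d z\,\d s.
$$
Let $\ell_t:=t$ if $a_\delta>0$ and $\ell_t:=\sqrt t$ if $a_\delta=0$. Substitute $s=a_\delta t+r\sqrt t$ and use $\sqrt t\,p_{t-s}(y)=p_{1-s/t}(y/\sqrt t)$. Then $\ell_t^{-\nu}e^{c\kappa(1-\delta)t}v(t,c\delta t)$ equals $o(1)$ plus
\begin{equation}\label{J}
\int_\R\!\int_\R{\bf 1}_{\{1<s<t\}}\Big(\frac s{\ell_t}\Big)^{\nu}g(s,z)\,
p_{1-s/t}\Big(-c\rho r+\frac{\frac3{2c}\log s-z}{\sqrt t}\Big)\,\d z\,\d r.
\end{equation}
We have $s/\ell_t\le1+|r|$, and $p_\tau(y)\le\tau^{-1/2}e^{-|y|}$ for $0<\tau\le1$. So by \eqref{g}, as soon as $t\ge\max\{1,4/\eta^2\}$, the integrand is bounded in absolute value by
$$
C(1-s/t)^{-1/2}(1+|r|)^\nu e^{-c\rho|r|-\eta|z|/2}.
$$
Where $s>(1+a_\delta)t/2$ we have $r>(1-a_\delta)\sqrt t/2$. As $\int_{\{0<s<t\}}(1-s/t)^{-1/2}\d r=2\sqrt t$, this part of \eqref{J} is $O(\sqrt t\,e^{-\epsilon\sqrt t})$ for some $\epsilon>0$. On the remaining part $(1-s/t)^{-1/2}$ is bounded, and dominated convergence applies.

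For fixed $r$ (positive if $a_\delta=0$) we have $s\to\infty$ and $s/t\to a_\delta$, while $s/\ell_t$ tends to $a_\delta$ if $a_\delta>0$ and equals $r$ if $a_\delta=0$. By \eqref{g}, the limit of \eqref{J} is therefore $\int_\R e^{-\kappa z}A(w_f(z))\,\d z$ multiplied by
$$
a_\delta^\nu\int_\R p_{1-a_\delta}(c\rho r)\,\d r=\frac{a_\delta^\nu}{c\rho}\qquad\mbox{if }\delta>1-\rho,
$$
and by
$$
\int_0^\infty r^\nu p_1(c\rho r)\,\d r=\frac1{\sqrt{2\pi}}\int_0^\infty r^\nu e^{-\alpha\rho^2r^2}\,\d r\qquad\mbox{if }\delta=1-\rho.
$$
In particular $v(t,c\delta t)\to0$. Finally $c\kappa(1-\delta)=2\alpha(\rho-1)(1-\delta)$, which equals $q+\alpha(\rho-1)^2$ at $\delta=1-\rho$. Both theorems now follow from \eqref{reduce}.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}: $\delta<1-\rho$}

Here $\theta=-c\delta>\kappa$, so $h(\theta)>0$ and $x+\theta t=0$. Formula \eqref{tilt} reads
$$
\sqrt{2\pi t}\,e^{(q+\alpha\delta^2)t}v(t,c\delta t)=\int_0^\infty e^{-\theta y-\frac{y^2}{2t}}\,\d y
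+\int_0^t\!\!\int_\R\Gamma_\theta(s,y)\sqrt{\frac t{t-s}}\;e^{-\frac{(y+\theta s)^2}{2(t-s)}}\,\d y\,\d s.
$$
Choose $\sigma\ge0$ with $h(\theta)-q<\sigma<h(\theta)$. By \eqref{moving} and Proposition \ref{Gbound}, there is an $\epsilon>0$ such that
$$
\int_\R|\Gamma_\theta(s,y)|\,\d y\le Ce^{-\epsilon s},\qquad s\ge1.
$$
Hence $\Gamma_\theta$ is integrable on $(0,\infty)\times\R$, and the times $s>t/2$ contribute $O(te^{-\epsilon t/2})$. For $s\le t/2$, the factor multiplying $\Gamma_\theta$ is at most $\sqrt2$ and tends to $1$ pointwise. By dominated convergence,
\begin{equation}\label{lim3}
\lim_{t\to\infty}\sqrt{2\pi t}\,e^{(q+\alpha\delta^2)t}v(t,c\delta t)=\frac1\theta+\int_0^\infty\!\!\int_\R\Gamma_\theta(s,y)\,\d y\,\d s.
\end{equation}
Since $\theta=\sqrt{2\alpha}|\delta|$, the theorem follows from \eqref{reduce}.
\hfill$\Box$

\begin{remark}{\rm
Although $G$ need not be non-negative, the limit \eqref{lim3} is strictly positive. Integrating \eqref{tilt} in $x$ gives
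$$
F(t):=e^{(q-\theta^2/2)t}\int_\R e^{-\theta x}v(t,x)\,\d x=\frac1\theta+\int_0^t\!\!\int_\R\Gamma_\theta(s,y)\,\d y\,\d s.
$$
So the limit is $F(\infty)$, and $F(r)>0$ for small $r>0$. By Lemma \ref{quad}, $F'\ge-CkF$ almost everywhere. Hence $F(\infty)\ge F(r)\exp\{-C\int_r^\infty k(s)\,\d s\}>0$ by \eqref{kdecay}. Brunet \cite{Brunet} gives an analogous expression for the prefactor ahead of a Fisher--KPP front.}
\end{remark}

\end{document}
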